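\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fin}{\begin{flushright}\textit{Q.E.D.}\end{flushright}}

\begin{document}

\title{Klein-Gordon fields on the Poincar\'e chart by means of Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Bachelot's theorem on the Klein-Gordon equation in the Poincar\'e chart of $AdS^5$. For every mass $\mu>-\frac14$, the Cauchy problem is well posed in the energy space, the solution is a continuous Kaluza-Klein tower, and it obeys a weighted $L^1-L^\infty$ estimate with rate $|t|^{-3/2}$. Two scalar products of Gaussians show that the Hankel transform diagonalizes the energy, and the field equation becomes a harmonic oscillator. The decay is reduced to a one-dimensional oscillatory integral. No self-adjoint extension, spectral theorem or Sturm-Liouville theory is needed, and the Hankel inversion theorem is proved along the way.
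\end{abstract}

\maketitle

\section{Introduction}

The Poincar\'e chart of the five-dimensional Anti-de Sitter space is $\RR_t\times\Omega$, where $\Omega:=\RR^3_x\times]0,\infty[_z$, with the metric $g=z^{-2}(dt^2-dx^2-dz^2)$. Setting $u=z^{3/2}\Phi$ and $\mu=\kappa+\frac{15}{4}$ turns the Klein-Gordon equation $\square_gu+\kappa u=0$ into
\begin{equation}\label{eq}
\partial_t^2\Phi-\Delta_x\Phi+P\Phi=0,\qquad P:=-\partial_z^2+\frac{\mu}{z^2}.
\end{equation}
Light rays reach the time-like boundary $z=0$, so the theory of globally hyperbolic space-times does not apply. A.~Bachelot \cite{B} proved that, for all $\mu>-\frac14$, finiteness of the energy nevertheless selects a unique evolution, that this evolution is a superposition of Minkowskian fields of all masses $m>0$, and that it decays like $|t|^{-3/2}$. These three statements, Theorems 2.1--2.3 of \cite{B}, are what we call Bachelot's theorem. The later parts of \cite{B}, on special masses and on a brane model, are not considered here.

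The original proof obtains the evolution from an essentially self-adjoint generator. The tower needs a second operator, the Friedrichs extension of $P$, together with the boundary asymptotics of its domain \cite{EK} and the Hankel inversion theorem. The regularity and the decay of the individual modes are taken from \cite{RS}. Related work includes the construction of the dynamics by self-adjoint extensions in \cite{IW} and the mode expansions in \cite{DF}. Well-posedness on asymptotically Anti-de Sitter spaces is established in \cite{Ho,Va,Wa}. For well-posedness alone, the Friedrichs extension and the spectral theorem give a brief argument. To reach the tower one must then diagonalize that extension, as is done in \cite[Theorem 5.2]{BDG} by computing its spectral projections.

In part 2 we replace all this operator theory by one computation. The Gaussians $z^{\lambda+\frac12}e^{-az^2/2}$, $\lambda=\sqrt{\mu+1/4}$, span a dense subspace of the energy space, the Hankel transform sends each of them to a multiple of another, and their scalar products are explicit. Existence, uniqueness, conservation of energy and the tower can then be read off from a single formula. The use of Gaussians for the $L^2$ theory of the Hankel transform is not ours. It underlies Tricomi's classical relation between the Hankel and Laplace transforms, and Baruch's proof of the inversion formula \cite{Ba}; see also \cite[Chapter 9]{Ak} and \cite{Wi} for short accounts of that theory. Our observation is that the same computation identifies the \emph{energy space}, so that no operator domain and no boundary term has to be examined. We write the energy with the twisted derivative used in \cite{B} and developed by Warnick \cite{Wa}.

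In part 3 we prove the decay. As in \cite{B}, we integrate over the mass an estimate of von Wahl type \cite{vW,MSW}. We prove that estimate in full, using cylindrical coordinates and the usual tool, van der Corput's lemma. Besides this lemma, the paper relies only on Hardy's inequalities, the Weierstrass approximation theorem and the Fourier transform. An appendix explains how the norms in the decay estimate have to be read.

\section{Finite energy solutions and their Kaluza-Klein towers}

We fix $\mu>-\frac14$ and write
$$
\lambda:=\sqrt{\mu+\tfrac14}>0,\qquad \beta:=\lambda+\tfrac12,\qquad D:=\partial_z-\frac{\beta}{z},\qquad \DD:=(\nabla_x,D).
$$
Norms and scalar products without a subscript are those of $L^2$, and $\la x\ra:=(1+|x|^2)^{1/2}$. The energy space $V=BL^1_0(\Omega)$ is the completion of $C_0^\infty(\Omega)$ for $\|\nabla u\|$. Hardy's inequality $\|u/z\|\le2\|\partial_zu\|$ gives one inclusion in
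\begin{equation}\label{V}
V=\{u\in L^2_{loc}(\Omega);\ \nabla u\in L^2,\ u/z\in L^2\}.
\end{equation}
For the other, take $\chi\in C_0^\infty(\RR)$ equal to $1$ near $0$, multiply $u$ by $\chi(|(x,z)|/n)(1-\chi(nz))$, and mollify. The gradients of these cut-offs are uniformly $O(1/z)$ and tend to $0$ pointwise, so dominated convergence applies. The same approximation shows that $C_0^\infty(\Omega)$ is dense in $V\cap L^2$. Since $\beta(\beta-1)=\mu$, an integration by parts on test functions gives
$$
\|u\|_V^2:=\|\nabla u\|^2+\mu\|u/z\|^2=\|\DD u\|^2 ,
$$
and this norm is equivalent to $\|\nabla u\|$ by Hardy's inequality. A \emph{finite energy solution} is a distributional solution of \eqref{eq} with $\Phi\in C^0(\RR;V)$ and $\partial_t\Phi\in C^0(\RR;L^2)$.

\begin{Theorem}\label{exist}
For all $\Phi_0\in V$ and $\Phi_1\in L^2(\Omega)$, there is exactly one finite energy solution with $\Phi(0)=\Phi_0$ and $\partial_t\Phi(0)=\Phi_1$. Its energy
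$$
E:=\|\Phi(t)\|_V^2+\|\partial_t\Phi(t)\|^2
$$
does not depend on $t$. If $d$ denotes the distance to the union of the supports of $\Phi_0$ and $\Phi_1$, then $\Phi(t)=0$ on $\{d>|t|\}$. In particular, if the data are supported in $\{|x|\le R,\ z\le R\}$, then $\Phi(t)$ is supported in $\{|x|\le R+|t|,\ z\le R+|t|\}$.
\end{Theorem}

The proof uses the function
$$
\JJ(s):=\sqrt s\,J_\lambda(s)=\sqrt s\sum_{n\ge0}\frac{(-1)^n(s/2)^{2n+\lambda}}{n!\,\Gamma(n+\lambda+1)},
$$
which solves $P\JJ=\JJ$. This equation implies that $w=\JJ^2+\JJ'^2$ satisfies $w'\le|\mu|s^{-2}w$, so $w$ is bounded on $[1,\infty[$. Hence
\begin{equation}\label{bound}
|\JJ(s)|\le C\min(1,s^\beta),\qquad s>0,
\end{equation}
and the Hankel transform
$$
Hf(m):=\int_0^\infty\JJ(mz)f(z)\,dz
$$
is bounded from $L^1(]0,\infty[)$ to $L^\infty(]0,\infty[)$. We denote by $W$ the Hilbert space of the functions $\phi(x,m)$ on $\Omega$ such that
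$$
\|\phi\|_W^2:=\|\nabla_x\phi\|^2+\|m\phi\|^2<\infty .
$$
Test functions are dense in $W$: cut off in $m$, then in $x$, and mollify. By Hardy's inequality in $\RR^3_x$, both $V$ and $W$ are continuously embedded in $X:=L^2(\Omega,\la x\ra^{-2}dx\,dz)$.

\begin{Lemma}\label{key}
The transform $H$ extends from $L^1\cap L^2$ to a unitary involution of $L^2(]0,\infty[)$. Acting on the last variable, it is therefore a unitary involution of $L^2(\Omega)$ and of $X$. It maps $V$ isometrically onto $W$.
\end{Lemma}

{\it Proof of Lemma \ref{key}.}
For $a>0$ let $g_a(z):=z^\beta e^{-az^2/2}$. Termwise integration of the series gives Weber's formula $Hg_a=a^{-\lambda-1}g_{1/a}$, whence $H^2g_a=g_a$. Moreover $Dg_a=-azg_a$, and by scaling
$$
\la g_a,g_b\ra=c\,(a+b)^{-\lambda-1},\qquad \la zg_a,zg_b\ra=c'(a+b)^{-\lambda-2},
$$
where $c$ and $c'$ depend only on $\lambda$. Since $\frac1a+\frac1b=\frac{a+b}{ab}$, it follows that
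\begin{equation}\label{gram}
\begin{aligned}
\la Hg_a,Hg_b\ra&=c\,(a+b)^{-\lambda-1}=\la g_a,g_b\ra,\\
\la mHg_a,mHg_b\ra&=c'ab\,(a+b)^{-\lambda-2}=\la Dg_a,Dg_b\ra .
\end{aligned}
\end{equation}
Let $\GG$ be the span of the products $\varphi(x)g_a(z)$ with $\varphi\in C_0^\infty(\RR^3)$. Clearly $\GG\subset W$, and $\GG\subset V$ by \eqref{V} because $\lambda>0$. We have shown that $H\GG=\GG$, and that $\|Hu\|_W=\|u\|_V$ for $u\in\GG$.

It remains to check density. Any $u\in C_0^\infty(\Omega)$ can be written $u=g_1(z)h(x,e^{-z^2/2})$ with $h\in C_0^\infty(\RR^3\times]0,1[)$. Choose $\varphi\in C_0^\infty(\RR^3)$ with $\varphi h=h$. By the Weierstrass theorem there are polynomials $p_n$ that tend to $h$ in $C^1$ on $\operatorname{supp}\varphi\times[0,1]$. Then $u_n:=\varphi(x)g_1(z)p_n(x,e^{-z^2/2})$ belongs to $\GG$, and
$$
|u_n-u|+|\DD(u_n-u)|\le\varepsilon_n(1+z)g_1(z)\mathbf 1_{\operatorname{supp}\varphi}(x),\qquad\varepsilon_n\to0 .
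$$
So $\GG$ is dense in $V$ and in $W$. The same argument without the variable $x$ shows that the $g_a$ span a dense subspace of $L^1\cap L^2(]0,\infty[)$.

By \eqref{gram}, $H$ extends from that subspace to a unitary involution of $L^2(]0,\infty[)$. The extension is given by the integral on $L^1\cap L^2$, because the integral is continuous from $L^1$ to $L^\infty$. Likewise $H|_\GG$ extends to an isometry from $V$ onto $W$. This extension is the restriction of $H:X\to X$, because convergence in $V$ or in $W$ implies convergence in $X$.
\fin

{\it Proof of Theorem \ref{exist}.}
For $u\in V+L^2$, let $\hat u(\xi,m)$ be the unitary Fourier transform in $x$ of $Hu(x,m)$, and put $\omega:=(|\xi|^2+m^2)^{1/2}$. By the lemma, $u\mapsto\hat u$ is unitary on $L^2(\Omega)$, and $u\mapsto\omega\hat u$ is unitary from $V$ onto $L^2(\Omega)$.

Let $\Phi\in C^0(\RR;V)$ with $\partial_t\Phi\in C^0(\RR;L^2)$. Equation \eqref{eq} means that
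\begin{equation}\label{weak}
\frac{d}{dt}\la\partial_t\Phi,v\ra+\la\DD\Phi,\DD v\ra=0
\end{equation}
for all $v\in C_0^\infty(\Omega)$, or equivalently, by density, for all $v\in V\cap L^2$. The left side equals $\frac d{dt}\la\partial_t\hat\Phi,\hat v\ra+\la\omega\hat\Phi,\omega\hat v\ra$. Here $\hat v$ runs over the functions with $(1+\omega)\hat v\in L^2$, among which those of compact support are dense. So \eqref{eq} holds if and only if
$$
\partial_t^2\hat\Phi+\omega^2\hat\Phi=0\quad\text{in }L^2(K),\ \text{for every compact }K\subset\Omega .
$$
This ordinary differential equation has a bounded coefficient. Its only solution with the prescribed data is
\begin{equation}\label{sol}
\hat\Phi(t)=\cos(t\omega)\,\hat\Phi_0+\frac{\sin(t\omega)}{\omega}\,\hat\Phi_1 ,
\end{equation}
which proves uniqueness. Conversely, \eqref{sol} satisfies at each point
\begin{equation}\label{point}
\omega^2|\hat\Phi(t)|^2+|\partial_t\hat\Phi(t)|^2=\omega^2|\hat\Phi_0|^2+|\hat\Phi_1|^2 .
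\end{equation}
By dominated convergence it defines a finite energy solution, and integrating \eqref{point} gives the conservation of energy.

For the support we use the standard weighted energy inequality. By time reversal we may take $t\ge0$. Let $\chi:=\theta(d-t)$, where $\theta(s)=e^{-1/s}$ for $s>0$ and $\theta(s)=0$ otherwise. Then $\partial_t\chi+|\nabla\chi|\le0$ almost everywhere. Let $\Psi$ be a solution whose transform has compact support in $\Omega$, so that $\Psi\in C^\infty(\RR;V\cap L^2)$, and put $e:=|\partial_t\Psi|^2+|\DD\Psi|^2$. By \eqref{V}, at each fixed time we may take $v=\chi\partial_t\Psi$ in \eqref{weak}. Since $\DD v=\chi\DD\partial_t\Psi+\partial_t\Psi\,\nabla\chi$, we get
$$
\frac d{dt}\int\chi e=\int e\,\partial_t\chi-2\Re\la\DD\Psi,\partial_t\Psi\,\nabla\chi\ra\le\int e\,(\partial_t\chi+|\nabla\chi|)\le0 .
$$
Truncations of $\hat\Phi$ give such solutions $\Psi$, and they tend to $\Phi$ in energy. So $\int\chi e$ is non-increasing for $\Phi$ too, and it vanishes at $t=0$. Thus $\partial_t\Phi(s)=0$ on $\{d>t\}$ for $0\le s\le t$, and $\Phi(t)=\Phi_0=0$ there.
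\fin

The tower is another way of writing \eqref{sol}. Below, $BL^1(\RR^3)$ is the completion of $C_0^\infty(\RR^3)$ for $\|\nabla\cdot\|$.

\begin{Theorem}\label{tower}
Let $\Phi$ be a finite energy solution and let $\phi_m(t,x):=H\Phi(t)(x,m)$. For almost every $m>0$, $\phi_m$ belongs to $C^0(\RR;H^1(\RR^3))\cap C^1(\RR;L^2(\RR^3))$ and solves
\begin{equation}\label{kg}
\partial_t^2\phi_m-\Delta_x\phi_m+m^2\phi_m=0 .
\end{equation}
Its energy $E_m:=\|\nabla_{t,x}\phi_m(t)\|^2+m^2\|\phi_m(t)\|^2$ is constant, and $E=\int_0^\infty E_m\,dm$. For every $T>0$,
\begin{align*}
\phi_m&\in L^2\big(]0,\infty[_m;C^0([-T,T];BL^1)\big)\cap L^2_{loc}\big(]0,\infty[_m;C^0([-T,T];H^1)\big),\\
\partial_t\phi_m&\in L^2\big(]0,\infty[_m;C^0([-T,T];L^2)\big).
\end{align*}
Finally, uniformly in $t\in\RR$,
\begin{equation}\label{KK}
\begin{aligned}
\Phi(t,x,z)&=\lim_{M\to\infty}\int_0^M\phi_m(t,x)\sqrt{mz}\,J_\lambda(mz)\,dm&&\text{in }V,\\
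\partial_t\Phi(t,x,z)&=\lim_{M\to\infty}\int_0^M\partial_t\phi_m(t,x)\sqrt{mz}\,J_\lambda(mz)\,dm&&\text{in }L^2(\Omega).
\end{aligned}
\end{equation}
\end{Theorem}

{\it Proof of Theorem \ref{tower}.}
For almost every $m$, the pair $\phi_m^j:=H\Phi_j(\cdot,m)$, $j=0,1$, lies in $H^1\times L^2$. At such an $m$, \eqref{sol} is the Fourier formula for the solution of \eqref{kg} with these data. Integrating \eqref{point} in $\xi$ shows that $E_m$ is constant, and integrating also in $m$ gives $E=\int E_m\,dm$. The solution depends continuously on $(m,\phi^0_m,\phi_m^1)$, hence measurably on $m$. The integrability statements follow from
$$
\sup_t\|\nabla_{t,x}\phi_m(t)\|^2\le E_m,\qquad\sup_t\|\phi_m(t)\|^2\le m^{-2}E_m .
$$
The integrals in \eqref{KK} are $H(\mathbf 1_{m\le M}\phi_m)$ and $H(\mathbf 1_{m\le M}\partial_t\phi_m)$. By Lemma \ref{key}, the squared norms of the two errors add up to $\int_M^\infty E_m\,dm$, which is independent of $t$ and tends to $0$.
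\fin

\section{Uniform decay}

For $j=0,1$ and $|\alpha|+j\le3$, let $k=k(\alpha,j):=\big[\frac{\lambda+3-|\alpha|-j}{2}\big]+1$, where the brackets denote the integer part. The norm of the data used in \cite{B} is
$$
N:=\sum_{j=0,1}\ \sum_{|\alpha|+j\le3}\Big(\|\partial_x^\alpha\Phi_j\|_{L^1(\Omega)}+\|\partial_x^\alpha P^k\Phi_j\|_{L^1(\Omega)}\Big).
$$
The powers of $P$ are understood to produce no boundary term, that is,
\begin{equation}\label{green}
H(\partial_x^\alpha P^k\Phi_j)=m^{2k}H(\partial_x^\alpha\Phi_j).
\end{equation}
For test functions this is an integration by parts, since $P\JJ(m\,\cdot)=m^2\JJ(m\,\cdot)$. By \eqref{bound} it remains true on their closure for the norm $N$, which is the class covered by the proof in \cite{B}. The appendix shows that the estimate fails if no such convention is made.

\begin{Theorem}\label{decay}
There is a constant $C$, depending only on $\mu$, such that every finite energy solution with $N<\infty$ satisfies, for $t\ne0$,
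\begin{equation}\label{dec}
\big\|z^{-\lambda-\frac12}\Phi(t)\big\|_{L^\infty(\Omega)}\le C|t|^{-\frac32}N .
\end{equation}
\end{Theorem}

We first treat a single mode. We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{St}: if $\psi$ is smooth and real with $\psi''\ge\delta>0$ on a bounded interval $I$, then $|\int_Ie^{i\psi}|\le8\delta^{-1/2}$.

\begin{Lemma}\label{mode}
A solution of \eqref{kg} with data $(\phi_m^0,\phi_m^1)\in H^1\times L^2$ satisfies
$$
\|\phi_m(t)\|_{L^\infty}\le C|t|^{-\frac32}\sum_{j=0,1}\ \sum_{|\alpha|+j\le3}m^{\frac32-|\alpha|-j}\|\partial_x^\alpha\phi_m^j\|_{L^1},
$$
where $C$ is an absolute constant.
\end{Lemma}

{\it Proof of Lemma \ref{mode}.}
By scaling and time reversal we may take $m=1$ and $t>0$. We drop the index $m$ and assume that the right side is finite. Now $\omega=\la\xi\ra$, and we set
$$
K_s(x):=\int_{\RR^3}e^{i(x\cdot\xi+t\omega)}\omega^{-s}d\xi,\qquad f_j:=(1-\Delta)\phi^j,
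$$
the integral being a Fourier transform in $L^2$. Formula \eqref{sol} reads
$$
(2\pi)^3\phi(t)=\Re K_4*f_0-\sum_{n=1}^3\Re\,\partial_nK_4*\partial_nf_0+\Im K_3*f_1 .
$$
So it suffices to bound $K_3$, $K_4$ and $\nabla K_4$ by $Ct^{-3/2}$. The function $K_s$ is radial, and $K_s$ and $\nabla K_s$ are continuous in $s>\frac52$ with values in $L^2$. It is therefore enough to prove this bound for the absolutely convergent integrals
$$
I:=\int_{\RR^3}e^{i(y\xi_1+t\omega)}\xi_1^l\,\omega^{-s}d\xi,\qquad y\in\RR,\quad l\in\{0,1\},\quad l+3<s\le5,
$$
with $C$ independent of $y$ and $s$.

Fix $p=\xi_1$ and use polar coordinates in the plane $(\xi_2,\xi_3)$. The area element is $2\pi\omega\,d\omega$, with $\omega\ge\la p\ra$. Rotating this half-line to $\omega=\la p\ra+ir$, $r>0$, we obtain
$$
I=2\pi i\int_\RR e^{i(yp+t\la p\ra)}A(p)\,dp,\qquad A(p):=p^l\int_0^\infty e^{-tr}(\la p\ra+ir)^{1-s}dr .
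$$
Directly from the definition, $|A|\le t^{-1}\la p\ra^{-2}$ and $|A'|\le5t^{-1}\la p\ra^{-3}$. The phase has second derivative $t\la p\ra^{-3}$, so van der Corput's lemma gives
$$
|B(p)|\le8t^{-\frac12}\la p\ra^{\frac32},\qquad B(p):=\int_0^pe^{i(yq+t\la q\ra)}dq .
$$
Integrating by parts, $|I|=2\pi\big|\int A'B\,dp\big|\le Ct^{-3/2}\int\la p\ra^{-3/2}dp$, and the last integral is finite.
\fin

{\it Proof of Theorem \ref{decay}.}
As $\JJ$ is bounded, Fubini's theorem and \eqref{green} give
$$
(1+m^{2k})\|\partial_x^\alpha\phi_m^j\|_{L^1(\RR^3)}\le CN .
$$
The limit \eqref{KK} holds almost everywhere along a subsequence, and $|\JJ(mz)|\le C(mz)^\beta$. With Lemma \ref{mode} this yields
\begin{align*}
\|z^{-\beta}\Phi(t)\|_{L^\infty}&\le C\int_0^\infty m^\beta\|\phi_m(t)\|_{L^\infty}dm\\
&\le C|t|^{-\frac32}N\sum_{j=0,1}\ \sum_{|\alpha|+j\le3}\int_0^\infty\frac{m^{\lambda+2-|\alpha|-j}}{1+m^{2k}}\,dm .
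\end{align*}
Each integral converges at $0$ because $\lambda>0$, and at infinity because $2k>\lambda+3-|\alpha|-j$.
\fin

\section{Appendix}

We show that \eqref{dec} is false in general if the derivatives in $N$ are merely taken in $\mathcal D'(\Omega)$, without \eqref{green}. Nothing above depends on this example.

Let $\mu=20$, so that $\lambda=\frac92$ and $\beta=5$. Take $\Phi_0=0$ and $\Phi_1=\varphi(x)\chi(z)$, where $\varphi\in C_0^\infty(\RR^3)$ and $\chi\in C_0^\infty(\RR)$ are equal to $1$ on the unit balls. Since $Pz^{-n}=(20-n(n+1))z^{-n-2}$, we have $P^31=0$. As $k(\alpha,1)\ge3$, all the distributional derivatives occurring in $N$ are integrable.

Write $Y=(x,z)$. For $0<\varepsilon<1$, the finite energy solutions $\Phi$ and $\varepsilon^{-1}\Phi(\varepsilon t,\varepsilon Y)$ have the same data on $\{|Y|<1\}$. By Theorem \ref{exist},
$$
\Phi(\varepsilon t,\varepsilon Y)=\varepsilon\,\Phi(t,Y)\qquad\text{for }|t|+|Y|<1 .
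$$
Since $\Phi(t)/t\to\Phi_1$ in $L^2$ as $t\to0$, there is $t_0\in]0,1[$ such that $\Phi(t_0)$ does not vanish identically on $\{|Y|<1-t_0\}$. Hence $\|z^{-5}\Phi(\varepsilon t_0)\|_{L^\infty}\ge c\,\varepsilon^{-4}$ with $c>0$, which contradicts \eqref{dec} as $\varepsilon\to0$.

\end{document}
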